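\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={170mm,250mm}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ReLU}{ReLU}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spn}{span}
\newcommand{\CalC}{\mathcal C}
\newcommand{\CalS}{\mathcal S}
\newcommand{\CalV}{\mathcal V}
\newcommand{\CalW}{\mathcal W}
\newcommand{\CalP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A multivariate orthonormal basis of ReLU neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schneider and Vyb\'iral constructed a Riesz basis of $L_2([0,1]^d)$ from ReLU networks of width two,
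logarithmic depth and weights bounded by $8$. Its optimal Riesz constants were recently found to be $2/3$ and $3/2$.
We show that, with an absolute number of additional layers, such networks contain an \emph{orthonormal} basis.
A second orthonormal basis is also uniformly bounded; it needs either at most three times the depth or a third neuron per layer.
After rescaling, both systems are Riesz bases of the periodic Sobolev spaces of every order $0\le s<3/2$.
This is the largest range possible for ReLU networks, whereas the earlier basis works only for $s<1$.
All constants are independent of $d$.

{\em MSC2020 Math Subject Classifications:} 68T07, 42C15, 42C40.
\end{abstract}

\section{Introduction}

Deep neural networks can produce highly oscillating functions from very few parameters \cite{Telg}.
One way to use this in approximation theory is to find a basis of a function space whose elements are small networks.
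Questions about approximation by networks then become questions about sequences of coefficients.
In high dimensions it is important that this translation loses as little as possible.

We first fix the class of networks. As usual, $\ReLU(t)=t_+=\max(t,0)$ acts on vectors coordinatewise.

\begin{dfn}
A network of width $W$ and depth $L$ is a function
\[
A^{(L)}\circ\ReLU\circ A^{(L-1)}\circ\dots\circ\ReLU\circ A^{(0)},
\]
where $A^{(0)}:\R^d\to\R^W$, $A^{(1)},\dots,A^{(L-1)}:\R^W\to\R^W$ and $A^{(L)}:\R^W\to\R$ are affine.
The entries of their matrices are the weights, and the entries of their constant terms are the biases.
For real $L$, we write $f\in\Upsilon_8^{W,L}$ if $f$ agrees on $[0,1]^d$ with a network of width $W$
and depth at most $L$ whose weights and biases lie in $[-8,8]$.
\end{dfn}

Let $\CalC(t)=1-4\operatorname{dist}(t,\Z)$ and $\CalS(t)=\CalC(t-1/4)$ be the triangle waves of
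Daubechies, DeVore, Foucart, Hanin, and Petrova \cite{DDFHP}. For $\alpha\in\Z^d\setminus\{0\}$, let $\alpha\succ0$ mean
that its first non-zero coordinate is positive. Extending the univariate result of \cite{DDFHP},
Schneider and Vyb\'iral \cite[Theorem 3.3]{SV} proved that
\[
{\mathcal R}_d=\{1\}\cup\{\sqrt3\,\CalC(\alpha\cdot x),\ \sqrt3\,\CalS(\alpha\cdot x):\alpha\succ0\}
\]
is a Riesz basis of $L_2([0,1]^d)$ with constants $A=1/2$ and $B=3/2$. That is, the system is complete, and the squared norm
of a linear combination lies between $A$ and $B$ times the sum of the squared coefficients.
They also showed that $\CalC(\alpha\cdot x)$ and $\CalS(\alpha\cdot x)$ belong to $\Upsilon_8^{2,\lceil\log_2\|\alpha\|_1\rceil+3}$.

The lower constant was raised to $0.5787\dots$ by Kulbatov, Lang, Schneider, and Vyb\'iral \cite{KLSV}.
Billner and Schneider \cite{BS} and Antezana, Carando, Fern\'andez Vidal, and Scotti \cite{ACFS} independently reached $2/3$,
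and \cite{ACFS} shows that $2/3$ and $3/2$ are optimal for ${\mathcal R}_d$.
In another direction, Schneider, Ullrich, and Vyb\'iral \cite{SUV} proved that a rescaling of ${\mathcal R}_d$
is a Riesz basis of the periodic Sobolev space $H^s$ for $0\le s<1$. Here
\[
\|f\|_{H^s}^2=|\hat f(0)|^2+\sum_{\alpha\in\Z^d\setminus\{0\}}\|\alpha\|_2^{2s}|\hat f(\alpha)|^2,
\qquad \hat f(\alpha)=\int_{[0,1]^d}f(x)e^{-2\pi i\alpha\cdot x}dx .
\]

Better constants therefore require another system. Our main result says that the best conceivable constants
$A=B=1$ are attained without widening the networks or enlarging the weights.
We write $\gcd(\alpha)$ for the greatest common divisor of the coordinates of $\alpha$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $d\ge1$, the space $L_2([0,1]^d)$ has orthonormal bases
\[
\{1\}\cup\{\Phi_\alpha:\alpha\in\Z^d\setminus\{0\}\}\quad\text{and}\quad\{1\}\cup\{\Psi_\alpha:\alpha\in\Z^d\setminus\{0\}\}
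\]
such that:
\begin{enumerate}
\item[(i)] $\Phi_\alpha\in\Upsilon_8^{2,\ \log_2\|\alpha\|_1+C}$.
\item[(ii)] $\|\Psi_\alpha\|_\infty\le C$ and
$\Psi_\alpha\in\Upsilon_8^{2,\ \log_2\|\alpha\|_1+2\log_2\gcd(\alpha)+C}\cap\Upsilon_8^{3,\ \log_2\|\alpha\|_1+C}$.
\item[(iii)] For every $0\le s<3/2$ there is $C_s$, independent of $d$, such that all $f\in L_2([0,1]^d)$ satisfy
\begin{equation}\label{eq:sob}
C_s^{-1}\|f\|_{H^s}^2\le\langle f,1\rangle^2+\sum_{\alpha\ne0}\|\alpha\|_2^{2s}\langle f,\Psi_\alpha\rangle^2\le C_s\|f\|_{H^s}^2 .
\end{equation}
The same holds with $\Phi_\alpha$ in place of $\Psi_\alpha$.
\end{enumerate}
\end{thm}

The range in (iii) cannot be extended for any system of ReLU networks, and ${\mathcal R}_d$ itself fails for $s\ge1$
(Proposition \ref{prop:sharp}). The logarithmic order of the depth is optimal (Proposition \ref{prop:depth}).
Unlike ${\mathcal R}_d$, our bases are not generated by dilating finitely many functions, and this is unavoidable
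(Proposition \ref{prop:sharp} again). One question remains open. We do not know whether a single orthonormal basis can be
uniformly bounded and have width two and depth $\log_2\|\alpha\|_1+C$ for all $\alpha$.
Part (ii) gives this up to the term $2\log_2\gcd(\alpha)$.

Several ingredients of the proof are known. Adding a bump function to the linear splines in order to obtain compactly supported
orthogonal generators is an idea of Donovan, Geronimo, and Hardin \cite{DGH}. Ciesielski \cite{Cie} used Walsh matrices
to turn the Franklin system into a bounded orthonormal system of piecewise linear functions.
The splitting of $L_2([0,1]^d)$ along primitive directions is implicit in \cite{SV} and explicit in \cite{ACFS}.
Networks of some fixed width and of depth proportional to the refinement level are known for refinement schemes \cite{Refin,BG}.
Our task is to choose the generators and their combinations so that two neurons per layer suffice.
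Every basis function will be computed by repeated reflections of a single real variable.
The main new points are the hidden symmetry in Lemma \ref{lem:gen}(2) and the factorizations in Lemmas \ref{lem:walsh} and \ref{lem:fold}.

Throughout, ``piecewise linear'' means continuous with finitely many affine pieces on every bounded interval.
A function $f$ is \emph{even about $\theta$} if $f(2\theta-t)=f(t)$. The letter $C$ denotes absolute constants, which may change from line to line.

\section{Univariate case}

Put $\gamma=2\sqrt2-5/2$. Let $b$ vanish outside $[0,1]$ and interpolate linearly the values $0,\gamma,1,\gamma,0$
at the points $0,\frac14,\frac12,\frac34,1$. Then $b(1-t)=b(t)$ and, since $4\gamma^2+20\gamma-7=0$,
\[
I:=\int_0^1b=\frac{2\gamma+1}4,\qquad\int_0^1b^2=\frac{2\gamma^2+\gamma+1}6=\frac32I^2 .
\]
Let $\phi$ be the even function which vanishes outside $[-1,1]$ and equals $1-t-b(t)/(3I)$ on $[0,1]$. We have
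\begin{equation}\label{eq:orth}
\int_0^1\phi\, b=\frac I2-\frac I2=0,\qquad\int_0^1\phi(t)\phi(1-t)\,dt=\int_0^1\phi(t)\,t\,dt=\frac16-\frac16=0 .
\end{equation}
Hence the integer translates of $\phi$ and $b$ are mutually orthogonal in $L_2(\R)$.

Let $\CalV$ be the space of all sums $\sum_{i\in\Z}(\lambda_i\phi(t-i)+\mu_ib(t-i))$ with arbitrary real coefficients.
Note that $\lambda_i$ is the value of the sum at $i$. The space $\CalV$ contains all piecewise linear functions with breakpoints in $\Z$,
and its elements have breakpoints in $\frac14\Z$. Therefore
\[
\CalV\subset\CalV':=\{f(4\,\cdot):f\in\CalV\}.
\]

\begin{lemma}\label{lem:gen}
There are even functions $\xi_1,\xi_2,\xi_3$ and odd functions $\eta_1,\eta_2,\eta_3$ in $\CalV'$,
supported in $[-1,1]$ and of norm one in $L_2(\R)$, with the following properties.
\begin{enumerate}
\item The integer translates of $\phi,b,\xi_1,\xi_2,\xi_3,\eta_1,\eta_2,\eta_3$ are mutually orthogonal,
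and every element of $\CalV'$ is a locally finite linear combination of them.
\item Each periodization $p_\ell=\sum_{i\in\Z}\eta_\ell(\cdot-i)$ is even about a point $\vartheta_\ell\in\{1/8,1/4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Write $\phi_i(t)=\phi(4t-i)$ and $b_i(t)=b(4t-i)$. The elements of $\CalV'$ supported in $[0,1]$ form the space
\[
X=\spn\{\phi_1,\phi_2,\phi_3,b_0,b_1,b_2,b_3\}.
\]
It contains $b$, is orthogonal to $\phi_0$ and $\phi_4$, and is invariant under $Rf(t)=f(1-t)$.
The eigenspaces $X_\pm$ of $R$ in $X$ for the eigenvalues $\pm1$ have dimensions $4$ and $3$. Normalizing
\[
\phi_1-\phi_3,\qquad b_0+b_1-b_2-b_3,\qquad b_0-b_1+b_2-b_3
\]
gives an orthonormal basis $o_1,o_2,o_3$ of $X_-$. The $1$-periodic extensions of these three functions are even about
$1/4$, $1/4$ and $1/8$, respectively.

\emph{Step 2.} Let $\rho$ equal $\phi-\phi_0$ on $[0,1]$ and zero elsewhere. Then $\rho\in X$.
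On $[0,1]$ we have $\phi=\rho+\phi_0$ and $R\phi=R\rho+\phi_4$, so \eqref{eq:orth} gives $\rho\perp b$ and $\rho\perp R\rho$.
The components $\rho_\pm=(\rho\pm R\rho)/2$ thus have equal norms, and $\rho_+\in X_+\ominus\spn\{b\}$.
Both $X_-$ and $X_+\ominus\spn\{b\}$ have dimension three, so there is a linear isometry $U$ of the first onto the second with $U\rho_-=\rho_+$.
Put $Y=\{o+Uo:o\in X_-\}$. Then $\rho\in Y$ and $RY=\{-o+Uo:o\in X_-\}$, and we obtain the orthogonal decomposition
\begin{equation}\label{eq:X}
X=\spn\{b\}\oplus Y\oplus RY .
\end{equation}

\emph{Step 3.} Let $y_\ell=(o_\ell+Uo_\ell)/2$ and $\eta_\ell(t)=\sign(t)\,y_\ell(|t|)$. The $\eta_\ell$ are orthonormal.
On $[0,1]$ we have $p_\ell=y_\ell-Ry_\ell=o_\ell$, which proves the second assertion.

The four-dimensional space $E=\spn\{\phi_0\}\oplus\{y(|\cdot|):y\in Y\}$ consists of even functions and contains $\phi=\phi_0+\rho(|\cdot|)$.
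Let $\xi_1,\xi_2,\xi_3$ be an orthonormal basis of $E\ominus\spn\{\phi\}$.
Then $\phi$, the $\xi_\ell$ and the $\eta_\ell$ form an orthogonal basis of
\[
\spn\{\phi_0\}\oplus Y\oplus\{y(-\,\cdot):y\in Y\}.
\]
The last summand is $RY$ shifted to $[-1,0]$. The space $\CalV'$ is generated by the mutually orthogonal integer translates
of $\spn\{\phi_0\}$ and of $X$, so the first assertion follows from \eqref{eq:X}.
\end{proof}

We now pass to $1$-periodic functions, regarded as elements of $L_2([0,1])$. From here on $N=4^n$ with $n\ge0$. Put
\[
V_n=\{f(N\,\cdot):f\in\CalV\text{ is $N$-periodic}\},\qquad
D_0=V_1\ominus\spn\{1\},\qquad D_n=V_{n+1}\ominus V_n\quad(n\ge1).
\]
The spaces $V_n$ are nested, have dimension $2N$, and contain the periodic piecewise linear functions with breakpoints in $N^{-1}\Z$.
Their union is dense, so $L_2([0,1])=\spn\{1\}\oplus D_0\oplus D_1\oplus\cdots$.

Call the six functions $\xi_\ell,\eta_\ell$ \emph{generators}. For a generator $g$ and an $N$-periodic sequence $c=(c_i)_{i\in\Z}$, let
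\[
g[c](\tau)=\sum_{i\in\Z}c_i\,g(\tau-i),\qquad|c|^2=\frac1N\sum_{i=1}^Nc_i^2 .
\]
By Lemma \ref{lem:gen}, $c\mapsto g[c](N\,\cdot)$ is an isometry into $L_2([0,1])$, and $V_{n+1}\ominus V_n$ is the orthogonal sum
of the six ranges. We obtain an orthonormal basis of $V_{n+1}\ominus V_n$ by choosing, for each generator, an orthonormal basis
of the $N$-periodic sequences. For $N=1$ we take the constant sequence $\mathbf 1$. To span $D_0$, we add the normalized
periodic extension of $b-I$. For $N\ge4$ we make two different choices.

\medskip
\noindent\emph{First choice.} The $N$-periodic sequences split orthogonally into the constants and the spaces
$\{c:c_{i+K}=-c_i\text{ for all }i\}$ with $K=1,2,4,\dots,N/2$. For $0\le i<K$, let $a^{K,i}$ equal $(-1)^j$ at $i+jK$, $j\in\Z$, and zero elsewhere.
For every generator we use $\mathbf 1$ and the normalizations of
\begin{equation}\label{eq:first}
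a^{K,0},\qquad a^{K,K/2}\quad(K\ge2),\qquad a^{K,i}\pm a^{K,K-i}\quad(0<i<K/2).
\end{equation}
Each of these sequences is even or odd, because reflection about $0$ fixes $a^{K,0}$ and sends $a^{K,i}$ to $-a^{K,K-i}$ for $0<i<K$.

\medskip
\noindent\emph{Second choice.} Define the Walsh vectors by $\CalW_0=\{(1)\}$ and $\CalW_{m+1}=\{(w,w),(w,-w):w\in\CalW_m\}$.
Then $\CalW_m$ is an orthogonal basis of $\R^{2^m}$. We index $w\in\CalW_m$ by $0,\dots,2^m-1$ and extend it periodically.
For an even generator we use the sequences
\begin{equation}\label{eq:even}
c_{2j+\nu}=\sqrt2\,w_j,\quad c_{2j+\nu+1}=0\quad(j\in\Z),\qquad\nu\in\{0,1\},\quad w\in\CalW_m,\quad2^m=N/2 .
\end{equation}
For an odd generator we start from the Haar basis. For $K=1,2,4,\dots,N/2$ and $0\le j<N/(2K)$, let $h^{K,j}$ be the $N$-periodic sequence
which equals $1$ at $2Kj+1,\dots,2Kj+K$, equals $-1$ at the next $K$ indices, and vanishes on the rest of the period.
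We use $\mathbf1$, $h^{N/2,0}$, and
\begin{equation}\label{eq:odd}
c=\sqrt2\sum_{j=0}^{2^m-1}w_j\,h^{K,2j+\nu},\qquad K\le N/4,\quad\nu\in\{0,1\},\quad w\in\CalW_m,\quad2^m=N/(4K).
\end{equation}
In both cases we have an orthonormal basis of the $N$-periodic sequences, with entries bounded by $\sqrt2$.

\medskip
List the basis functions of $D_0,D_1,\dots$ consecutively and label them by $k=1,-1,2,-2,\dots$.
The first choice gives functions $\varphi_k$ and the second gives functions $\psi_k$.
The space $D_0$ occupies the positions $1,\dots,7$, and $D_n$ with $n\ge1$ occupies the positions $2N,\dots,8N-1$. Hence
\begin{equation}\label{eq:index}
\varphi_k,\psi_k\in D_n\quad\Longrightarrow\quad N\le|k|\le4N .
\end{equation}

\begin{thm}\label{thm:d1}
The systems $\{1\}\cup\{\varphi_k\}_{k\ne0}$ and $\{1\}\cup\{\psi_k\}_{k\ne0}$ are orthonormal bases of $L_2([0,1])$, and $\|\psi_k\|_\infty\le C$.
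Both satisfy \eqref{eq:sob} with $d=1$ for every $0\le s<3/2$.
\end{thm}

\begin{proof}
\emph{Step 1.} The basis property holds by construction. At each point at most two translates of a generator are non-zero,
so $\|g[c]\|_\infty\le C\max_i|c_i|$. This gives the bound for $\psi_k$.

\emph{Step 2.} The norm equivalence follows from the usual direct and inverse estimates, cf.\ \cite{Dah}; we include the details.
Let $\Pi_n$ be the orthogonal projection onto $D_n$, and let $\Delta_j$ be the projection onto the frequencies $4^j\le|k|<4^{j+1}$. We claim that
\begin{equation}\label{eq:almost}
\|\Delta_j\Pi_n\|=\|\Pi_n\Delta_j\|\le C\,4^{-3|j-n|/2},\qquad j,n\ge0 .
\end{equation}
This is trivial for $j\in\{n,n+1\}$. Let $j<n$ and $f=\Delta_jf$. The piecewise linear interpolant $\tilde f$ of $f$ at the points of $4^{-n}\Z$
lies in $V_n\perp D_n$. Thus
\[
\|\Pi_nf\|_2\le\|f-\tilde f\|_2\le C\,4^{-2n}\|f''\|_2\le C\,4^{-2(n-j)}\|f\|_2 .
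\]
Now let $j\ge n+2$ and $f\in D_n$. Then $f$ has breakpoints in $J^{-1}\Z$ with $J=4^{n+2}$, and so
\[
\hat f(k)=z_k\left(\frac{\sin(\pi k/J)}{\pi k/J}\right)^2,\qquad z_k=\frac1J\sum_{l=1}^Jf(l/J)e^{-2\pi ikl/J}.
\]
The sequence $z$ is $J$-periodic, and $\sum_{k=1}^J|z_k|^2=J^{-1}\sum_{l=1}^Jf(l/J)^2\le3\|f\|_2^2$.
The frequencies of $\Delta_j$ cover $6\cdot4^j/J$ periods. Therefore $\|\Delta_jf\|_2^2\le C(4^j/J)(J/4^j)^4\|f\|_2^2$, which proves \eqref{eq:almost}.

\emph{Step 3.} Let $f\in L_2([0,1])$, and put $u_j=4^{js}\|\Delta_jf\|_2$ and $v_n=4^{ns}\|\Pi_nf\|_2$. By \eqref{eq:almost},
\[
u_j\le C\sum_{n\ge0}4^{-(3/2-s)|j-n|}v_n\quad\text{and}\quad v_n\le C\sum_{j\ge0}4^{-(3/2-s)|j-n|}u_j .
\]
For $s<3/2$, Young's inequality shows that $\|u\|_{\ell_2}$ and $\|v\|_{\ell_2}$ are comparable, with constants depending only on $s$.
Together with \eqref{eq:index}, this gives \eqref{eq:sob}.
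\end{proof}

\section{Multivariate case}

Call $\beta\in\Z^d$ \emph{primitive} if $\beta\succ0$ and $\gcd(\beta)=1$. Every $\alpha\in\Z^d\setminus\{0\}$ has a unique representation
$\alpha=k\beta$ with $\beta$ primitive and $k\in\Z\setminus\{0\}$, and then $|k|=\gcd(\alpha)$. We define
\begin{equation}\label{eq:ridge}
\Phi_\alpha(x)=\varphi_k(\beta\cdot x),\qquad\Psi_\alpha(x)=\psi_k(\beta\cdot x).
\end{equation}

\begin{thm}\label{thm:d}
For every $d\ge1$, the systems $\{1\}\cup\{\Phi_\alpha\}_{\alpha\ne0}$ and $\{1\}\cup\{\Psi_\alpha\}_{\alpha\ne0}$
are orthonormal bases of $L_2([0,1]^d)$, and $\|\Psi_\alpha\|_\infty\le C$.
Both satisfy \eqref{eq:sob} for $0\le s<3/2$, with the same constant $C_s$ as for $d=1$.
\end{thm}

\begin{proof}
Let $\beta$ be primitive. The substitution $t=\beta\cdot x$ sends $e^{2\pi ikt}$ to $e^{2\pi ik\beta\cdot x}$.
It is therefore an isometry from the periodic $L_2$ functions of mean zero onto the space $L_\beta$ of functions with frequencies in $\Z\beta\setminus\{0\}$.
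These sets of frequencies partition $\Z^d\setminus\{0\}$. Hence $L_2([0,1]^d)$ is the orthogonal sum of the constants and the spaces $L_\beta$,
and Theorem \ref{thm:d1} gives the basis property and the uniform bound.

Write $f=\hat f(0)+\sum_\beta f_\beta(\beta\cdot x)$ accordingly. Then
\[
\|f\|_{H^s}^2=|\hat f(0)|^2+\sum_\beta\|\beta\|_2^{2s}\|f_\beta\|_{H^s}^2,\qquad
\langle f,\Psi_{k\beta}\rangle=\langle f_\beta,\psi_k\rangle,\qquad \langle f,\Phi_{k\beta}\rangle=\langle f_\beta,\varphi_k\rangle .
\]
Apply the univariate estimate to each $f_\beta$, multiply by $\|\beta\|_2^{2s}$, and sum over $\beta$.
\end{proof}

In particular, $\{1\}\cup\{\|\alpha\|_2^{-s}\Psi_\alpha\}_{\alpha\neq0}$ is a Riesz basis of $H^s$ for $0\le s<3/2$, and likewise for $\Phi_\alpha$.
The next proposition puts this into context. Its second part confirms a conjecture from \cite[Remark 1]{SUV}.
The second and third parts are closely related to the theory of dilation systems of Hedenmalm, Lindqvist, and Seip \cite{HLS}; we give direct proofs.

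\begin{proposition}\label{prop:sharp}
Let $d\ge1$.
\begin{enumerate}
\item A ReLU network which is not constant on $[0,1]^d$ does not belong to $H^{3/2}$.
\item If $1\le s<3/2$, then $\{\|\alpha\|_2^{-s}\CalC(\alpha\cdot x):\alpha\succ0\}$ has no upper Riesz bound in $H^s$.
\item If $g_1,\dots,g_r$ are $1$-periodic and piecewise linear, then no orthonormal basis of $L_2([0,1]^d)$ consists of the function $1$
and of functions $g_\ell(\alpha\cdot x)$ with $\alpha\in\Z^d\setminus\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For some coordinate direction, the restriction $g$ of the network to a line is non-constant for a set of lines of positive measure.
By Parseval's identity in the other variables, it suffices to show that $g\notin H^{3/2}$ for these lines.
If $g\in H^{3/2}$, its periodic extension is continuous, and $g''$ is a non-zero finite combination of point masses on the circle.
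Then $k^4|\hat g(k)|^2$ has a positive Ces\`aro mean, so $\sum_k|k|^3|\hat g(k)|^2=\infty$. This is a contradiction.

2. Let $q$ be the product of the first $r$ odd primes, and let $f(x)=\sum_{k\mid q}k^{-s}\CalC(kx_1)$. This sum has $2^r$ terms.
Recall that $\CalC(t)=8\pi^{-2}\sum_{l\ge1\text{ odd}}l^{-2}\cos(2\pi lt)$. For $m\mid q$, the coefficient of $\cos(2\pi mx_1)$ in $f$, multiplied by $m^s$, is
\[
\frac8{\pi^2}\sum_{l\mid m}l^{s-2}\ge\frac8{\pi^2}\prod_{p\mid m}\Bigl(1+\frac1p\Bigr),
\]
where $p$ runs over primes. Hence
\[
2^{-r}\|f\|_{H^s}^2\ge\frac{32}{\pi^4}\prod_{p\mid q}\frac{1+(1+1/p)^2}{2}\ge\frac{32}{\pi^4}\prod_{p\mid q}\Bigl(1+\frac1p\Bigr)\to\infty\qquad(r\to\infty).
\]

3. The function $\cos(2\pi x_1)$ is orthogonal to $g_\ell(\alpha\cdot x)$ unless $\alpha=\pm(1,0,\dots,0)$.
It would thus be a finite linear combination of piecewise linear functions of $x_1$, which is impossible.
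\end{proof}

\section{Neural networks}

It remains to realize $\Phi_\alpha$ and $\Psi_\alpha$ by networks. We begin with two lemmas which take care of the size of the weights.
Let $M\ge1$. A network is \emph{$M$-tame} if its weights and biases are bounded by $M$ in absolute value,
and at most $M$ of its matrices have an entry outside $[-8,8]$.

\begin{lemma}\label{lem:scale}
Let $f$ agree on $[0,1]^d$ with an $M$-tame network of width $W\ge2$ and depth $L$, and let $\lambda\ge1$.
Then $\lambda f\in\Upsilon_8^{W,\,L+\log_8\lambda+C(M)}$, where $C(M)$ depends only on $M$.
\end{lemma}

\begin{proof}
Write $A^{(j)}z=B_jz+v_j$. Put $\varepsilon_j=1/M$ if $j=0$ or if $B_j$ has an entry outside $[-8,8]$, and $\varepsilon_j=1$ otherwise.
Replace $B_j$ by $\varepsilon_jB_j$ and $v_j$ by $\varepsilon_0\cdots\varepsilon_jv_j$. All parameters now lie in $[-8,8]$.
Since $\ReLU$ is positively homogeneous, the new network computes $\varepsilon f$ with $\varepsilon=\varepsilon_0\cdots\varepsilon_L\ge M^{-M-1}$.
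Finally, append $\lceil\log_8(\lambda/\varepsilon)\rceil$ layers of the form $z\mapsto a\ReLU(z)-a\ReLU(-z)=az$ with $1\le a\le8$.
\end{proof}

Let $\CalP(M)$ be the set of piecewise linear functions on compact subintervals of $[-M,M]$ which have at most $M$ interior breakpoints
and whose values and slopes are bounded by $M$ in absolute value. The \emph{cost} of such a function is the number of its interior breakpoints,
or one if there are none. An \emph{$M$-chain} is a composition of functions from $\CalP(M)$, all but at most $M$ of which have slopes in $[-4,4]$.
Its cost is the sum of the costs of its factors. The next lemma is the construction of Park, Yun, Lee, and Shin \cite[Lemma 14]{PYLS},
with the weights recorded.

\begin{lemma}\label{lem:chain}
An $M$-chain of cost $L$ agrees on its domain with a $C(M)$-tame network of width two and depth $L$, whose first matrix has entries equal to one.
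If width three is allowed, every factor with at most two breakpoints needs only one layer.
\end{lemma}

\begin{proof}
Write a factor of cost $q$ as $g=g_0+\sum_{i=1}^q\kappa_ir_i$, where $g_0$ is affine with slope $\kappa_0$, $r_i(t)=(t-t_i)_+$, and $t_1<\dots<t_q$.
Let the first layer hold $(t+D,\ r_1)$. For $2\le i\le q$, let the $i$-th layer hold
\[
\Bigl(g_0+\sum_{j<i}\kappa_jr_j+D,\ \ r_i\Bigr).
\]
Here $D=D(M)$ is so large that the first entries are non-negative, and thus unchanged by $\ReLU$.
Each layer can be computed from the previous one, because $r_i=\ReLU(r_{i-1}-(t_i-t_{i-1}))$. The output $g$ is an affine function of the last layer.
The weights are $0$, $1$ and $\kappa_0,\dots,\kappa_q$, and they lie in $[-8,8]$ if the slopes of $g$ lie in $[-4,4]$. The biases are bounded in terms of $M$.

To compose two factors, we merge the output map of one with the input map of the next.
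As the input weights equal one, this creates no new weights. With width three and $q\le2$, the single layer $(t+D,r_1,r_2)$ suffices.
\end{proof}

From now on, $M$ is a sufficiently large absolute constant, and we simply speak of tame networks and of chains.
We shall use the fold $T(z)=2|z|-1$ on $[-1,1]$, which has cost one and satisfies $\CalC(2t)=T(\CalC(t))$.
As in \cite[Lemma 4.4]{SV}, for $\beta\in\Z^d\setminus\{0\}$, $\theta\in[0,1]$ and $l=\lceil\log_2\|\beta\|_1\rceil$ we have
\begin{equation}\label{eq:C}
\CalC(\beta\cdot x-\theta)=T^{\circ l}\Bigl(\CalC\bigl(2^{-l}(\beta\cdot x-\theta)\bigr)\Bigr).
\end{equation}
The innermost affine map has coefficients in $[-1,1]$ and maps $[0,1]^d$ into $[-2,2]$. It can be merged into the first layer,
and the rest is a chain of cost at most $\log_2\|\beta\|_1+C$. By periodicity, this applies to every real $\theta$.
We also note that a function $f$ which has period $P$ and is even about $\theta$ satisfies
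\begin{equation}\label{eq:sym}
f(t)=f\Bigl(\theta+\frac P4\Bigl(1-\CalC\Bigl(\frac{t-\theta}P\Bigr)\Bigr)\Bigr).
\end{equation}

Next we treat the Walsh signs. Let $\Lambda(t)=1-|2t-1|$ on $[0,1]$. For $w\in\CalW_m$, let $u_w$ be the odd function on $[-1,1]$ with
\[
u_w(t)=w_j\,\Lambda(2^mt-j),\qquad j2^{-m}\le t\le(j+1)2^{-m},\quad0\le j<2^m .
\]
Let $\tilde u_w$ be the $1$-periodic extension of its restriction to $[0,1]$.

\begin{lemma}\label{lem:walsh}
Let $w\in\CalW_m$. Then $u_w$ is a composition of $m+1$ piecewise linear maps of $[-1,1]$ into itself,
each with slopes $\pm2$ and at most two breakpoints. Moreover, $\tilde u_w$ is even about a point of $(0,1/2]$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $w^*$ denote the reversal of $w$. Induction on $m$ shows that $w^*=\pm w$. We claim that, for some $0\le r\le m$,
\begin{equation}\label{eq:blocks}
w=(v,-v,v,-v,\dots)\quad\text{with $2^r$ blocks},\qquad v\in\CalW_{m-r},\quad v^*=v .
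\end{equation}
If $w^*=w$, take $r=0$. Otherwise $w=(w',-w'^*)$ with $w'\in\CalW_{m-1}$. By induction, $w'$ has the form \eqref{eq:blocks} with $2^{r'}$ blocks.
Then $-w'^*=-v$ if $r'=0$, and $-w'^*=w'$ if $r'\ge1$. In both cases $w$ has the form \eqref{eq:blocks} with $r=r'+1$.
It follows that $\tilde u_w$ is even about the midpoint $2^{-r-1}$ of the first block.

\emph{Step 2.} Consider the function
\[
Z_r(t)=\CalS(2^{r-1}t)=T^{\circ r}\bigl(\CalC(t/2-2^{-r-2})\bigr),\qquad t\in[-1,1].
\]
It is a composition of $r+1$ maps of the required kind. It is odd, and on $[0,1]$ it consists of $2^r$ hats with signs $+,-,+,\dots$.
If $r=m$, then $u_w=Z_m$ and we are done. If $r<m$, then $v=(v',v'^*)$ with $v'\in\CalW_{m-r-1}$, and so $u_{v'}\circ\Lambda=u_v$ on $[0,1]$.
Since $u_{v'}$ is odd, \eqref{eq:blocks} gives $u_w=u_{v'}\circ Z_r$. By induction on $m$, the number of factors is $(m-r)+(r+1)=m+1$.
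\end{proof}

The odd generators need a second factorization. Fix $\eta=\eta_\ell$, and write $p=p_\ell$ and $\vartheta=\vartheta_\ell$.
Let $y$ be the restriction of $\eta$ to $[0,1]$, and put $e(\tau)=y(\tau)+y(1-\tau)$.
Let $q$ be one of the two functions $-y(1-\tau)$ and $-e(\tau)$ on $[0,1]$.
For an integer $K\ge1$, let $Q_K$ be the odd function on $[-K-\frac12,K+\frac12]$ with
\begin{equation}\label{eq:Q}
Q_K(\tau)=\begin{cases}q(\tau),&0\le\tau\le1,\\p(\tau),&1\le\tau\le K,\\e(\tau-K),&K\le\tau\le K+\frac12.\end{cases}
\end{equation}
It is continuous, because all three pieces vanish at the integers.

\begin{lemma}\label{lem:fold}
Let $K$ be a power of two, and consider $\sigma\mapsto Q_K(K\sigma)$ for $|\sigma|\le1+1/(2K)$.
\begin{enumerate}
\item This function is a chain of cost at most $4\log_3K+C$.
\item It also agrees with a tame network of width three and depth at most $\log_2K+C$, whose first matrix has entries equal to one.
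\end{enumerate}
\end{lemma}

\begin{proof}
1. For an integer $k\ge5$, put $l=\lfloor(k-2)/3\rfloor$, $k'=k-2l$ and $a=1+\vartheta$. Let $z_k$ be the odd function with
\[
z_k(\tau)=\begin{cases}\tau,&0\le\tau\le a+l,\\2(a+l)-\tau,&a+l\le\tau\le a+2l,\\\tau-2l,&a+2l\le\tau\le k+\frac12.\end{cases}
\]
Since $a+l\le k'$, it maps the domain of $Q_k$ into that of $Q_{k'}$. We claim that
\[
Q_k=Q_{k'}\circ z_k .
\]
On the first piece this follows from $a+l\le k'$. On the second piece, $\tau\in[1,k]$ and $z_k(\tau)\in[1,k']$,
and $p$ is even about $a+l$ by Lemma \ref{lem:gen}(2). On the third piece, $z_k(\tau)\ge1$, and we use that $p$ is $1$-periodic.
Negative $\tau$ follow by oddness.

We have $k'\ge k/3$ and $k'-4\le(k-4)/3$. The rescaled map $\sigma\mapsto z_k(k\sigma)/k'$ has four breakpoints and slopes in $[-3,3]$,
and its domain and range lie in $[-2,2]$. Starting from $k=K$, we reach an integer $k\le4$ after at most $\lceil\log_3K\rceil$ steps.
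For such $k$, the function $\sigma\mapsto Q_k(k\sigma)$ belongs to $\CalP(M)$.

2. Since $p$ is odd, $E_K=Q_K-p$ vanishes for $1\le|\tau|\le K$. Its values, its slopes and the number of its breakpoints are bounded independently of $K$.
Hence $\sigma\mapsto E_K(K\sigma)/K$ belongs to $\CalP(M)$. We compute it with two neurons in a bounded number of layers,
while the third neuron carries $\sigma$. Next we use two neurons to compute
\[
p(K\sigma)=F\Bigl(T^{\circ\log_2K}\bigl(\CalC(\sigma-\vartheta/K)\bigr)\Bigr),\qquad F(z)=p\Bigl(\vartheta+\frac{1-z}4\Bigr),
\]
which is a chain of cost at most $\log_2K+C$. Meanwhile the third neuron carries $E_K(K\sigma)/K$ and doubles it in each of the $\log_2K$ layers belonging to $T$.
The carried quantities are bounded by $C$, so bounded biases keep them non-negative. The output layer adds $p(K\sigma)$ and $E_K(K\sigma)$.
\end{proof}

The following theorem, together with Theorem \ref{thm:d}, completes the proof of Theorem \ref{thm:main}.

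\begin{thm}\label{thm:NN}
For every $d\ge1$ and $\alpha\in\Z^d\setminus\{0\}$,
\[
\Phi_\alpha\in\Upsilon_8^{2,\ \log_2\|\alpha\|_1+C}\quad\text{and}\quad
\Psi_\alpha\in\Upsilon_8^{2,\ \log_2\|\alpha\|_1+2\log_2\gcd(\alpha)+C}\cap\Upsilon_8^{3,\ \log_2\|\alpha\|_1+C}.
\]
\end{thm}

\begin{proof}
Write $\alpha=k\beta$ as in \eqref{eq:ridge}, and let $\varphi_k,\psi_k\in D_n$. By \eqref{eq:index}, $N\le|k|=\gcd(\alpha)$. Hence
\[
L_0:=\log_2\|\beta\|_1+\log_2N\le\log_2\|\alpha\|_1 .
\]
We show that $\Phi_\alpha$ has depth $L_0+C$ at width two, and that $\Psi_\alpha$ has depth $L_0+2\log_2N+C$ at width two and $L_0+C$ at width three.
By Lemma \ref{lem:scale}, it is enough to construct tame networks. Apart from the function coming from $b-I$,
every basis function has the form $g[c](\tau)$ with $\tau=N\beta\cdot x$.

\emph{Step 1: constant sequences.} The function $g[\mathbf1]$ is $1$-periodic. It is even about $0$ if $g=\xi_\ell$ and about $\vartheta_\ell$ if $g=\eta_\ell$.
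By \eqref{eq:sym}, $g[\mathbf1](\tau)=F(\CalC(N\beta\cdot x-\theta))$ with $F\in\CalP(M)$.
Now \eqref{eq:C} and Lemma \ref{lem:chain} give width two and depth $L_0+C$. The periodic extension of $b-I$ is even and is treated in the same way.
This settles, in particular, the case $n=0$.

\emph{Step 2: the sequences \eqref{eq:first}.} Here $f=g[c]$ satisfies $f(\tau+K)=-f(\tau)$ and is even or odd.
If it is odd, then $f(K-\tau)=f(\tau)$. So $f$ has period $2K$ and is even about some $\theta\in\{0,K/2\}$.
Among any $K$ consecutive entries of $c$, at most two are non-zero, and they are bounded by $\sqrt K$. Therefore
\[
F(z)=K^{-3/2}f\bigl(\theta+K(1-z)/2\bigr),\qquad z\in[-1,1],
\]
belongs to $\CalP(M)$. By \eqref{eq:sym},
\[
f(\tau)=K^{3/2}F\Bigl(\CalC\Bigl(\frac N{2K}\,\beta\cdot x-\frac\theta{2K}\Bigr)\Bigr).
\]
We apply \eqref{eq:C}, Lemma \ref{lem:chain}, and Lemma \ref{lem:scale} with $\lambda=K^{3/2}$.
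The width is two and the depth is at most $L_0-\log_2K+\frac12\log_2K+C\le L_0+C$. This proves the assertion about $\Phi_\alpha$.

\emph{Step 3: the sequences \eqref{eq:even}.} Let $w\in\CalW_m$, and let $\tilde u_w$ be even about $\theta\in(0,1/2]$.
As $[\theta,\theta+1/2]\subset[0,1]$, formula \eqref{eq:sym} gives, for every real $\theta'$,
\[
\tilde u_w(\beta\cdot x-\theta')=u_w\Bigl(\theta+\frac{1-\CalC(\beta\cdot x-\theta'-\theta)}4\Bigr).
\]
By \eqref{eq:C} and Lemmas \ref{lem:chain} and \ref{lem:walsh}, this function is a tame network of depth
\begin{equation}\label{eq:walshdepth}
\log_2\|\beta\|_1+2m+C\quad\text{at width two},\qquad\log_2\|\beta\|_1+m+C\quad\text{at width three}.
\end{equation}
Now let $\xi$ be an even generator and let $c$ be as in \eqref{eq:even}. For $|\tau-2j-\nu|\le1$ we have
\[
\xi[c](\tau)=\sqrt2\,w_j\,\xi(\tau-2j-\nu),\qquad\tilde u_w\Bigl(\frac{\tau-\nu+1}N\Bigr)=w_j\,(1-|\tau-2j-\nu|).
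\]
Hence $\xi[c](\tau)=G\bigl(\tilde u_w((\tau-\nu+1)/N)\bigr)$, where $G(z)=\sqrt2\sign(z)\,\xi(1-|z|)$ belongs to $\CalP(M)$.
The required bounds follow from \eqref{eq:walshdepth} with $2^m=N/2$.

\emph{Step 4: the sequences \eqref{eq:odd}.} Let $\eta$ be an odd generator and put
\[
P_K(\tau)=\sum_{i=1}^K\eta(\tau-i)-\sum_{i=K+1}^{2K}\eta(\tau-i).
\]
This function is supported in $[0,2K+1]$ and is even about $K+\frac12$. On $[0,K+\frac12]$ it equals the function $Q_K$ from \eqref{eq:Q} with $q(\tau)=-y(1-\tau)$.
Its support lies in the interval $[\frac12-K,3K+\frac12]$, which has length $4K$ and midpoint $K+\frac12$. Thus
\[
P_K\bigl(\tfrac12-K+4K\sigma\bigr)=Q_K\bigl(K\omega(\Lambda(\sigma))\bigr)\quad(0\le\sigma\le1),
\qquad\omega(z):=\sign(z)\Bigl(2|z|-1+\frac1{2K}\Bigr)_+ .
\]
The function $\omega$ on $[-1,1]$ belongs to $\CalP(M)$, and $|\omega|\le1+1/(2K)$. Since $\omega$ and $Q_K$ are odd, we obtain
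\[
\eta[c](\tau)=\sqrt2\sum_{j\in\Z}w_jP_K(\tau-2K\nu-4Kj)
=\sqrt2\,Q_K\Bigl(K\omega\Bigl(\tilde u_w\Bigl(\frac{\tau-\tau_0}N\Bigr)\Bigr)\Bigr),
\]
where $\tau_0=2K\nu+\frac12-K$. We combine \eqref{eq:walshdepth}, for $2^m=N/(4K)$, with Lemma \ref{lem:fold}.
At width two the depth is at most
\[
\log_2\|\beta\|_1+2\log_2(N/K)+4\log_3K+C\le L_0+2\log_2N+C,
\]
because $4/\log_23<3$. At width three it is at most $\log_2\|\beta\|_1+\log_2(N/K)+\log_2K+C=L_0+C$.

\emph{Step 5: the sequence $c=h^{N/2,0}$.} Put $K=N/2$. Since $c_{1-i}=-c_i$ and $\eta$ is odd, the $N$-periodic function $\eta[c]$ is even about $1/2$.
On $[\frac12,K+\frac12]$ it equals $Q_K$ with $q=-e$. By \eqref{eq:sym},
\[
\eta[c](\tau)=Q_K\Bigl(\frac12+\frac K2\Bigl(1-\CalC\Bigl(\beta\cdot x-\frac1{2N}\Bigr)\Bigr)\Bigr).
\]
Formula \eqref{eq:C} and Lemma \ref{lem:fold} give the same bounds as in Step 4.
\end{proof}

Finally, we show that networks with bounded weights cannot form an orthonormal basis with depth of smaller order.

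\begin{proposition}\label{prop:depth}
If $f_1,\dots,f_m\in\Upsilon_8^{W,L}$ are orthonormal in $L_2([0,1]^d)$, then $m\le2\bigl(16\sqrt d\,(8W)^L\bigr)^d$.
\end{proposition}

\begin{proof}
All first partial derivatives of the $f_i$ are bounded by $\lambda=8(8W)^L$. Put $J=\lceil\sqrt d\,\lambda\rceil$, and let $\Pi$ be the orthogonal projection
onto the functions which are constant on the $J^d$ grid cubes of side $1/J$. The Poincar\'e inequality gives
$\|f_i-\Pi f_i\|_2^2\le d\lambda^2/(\pi J)^2\le1/2$. By Bessel's inequality, $m/2\le\sum_i\|\Pi f_i\|_2^2\le J^d\le(2\sqrt d\,\lambda)^d$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For $\varrho\ge d$, there are at least $(\varrho/d)^d$ non-zero indices with $\|\alpha\|_1\le\varrho$.
So in any orthonormal system indexed as in Theorem \ref{thm:main}, with width $W$ and parameters in $[-8,8]$,
one of these indices requires depth at least $\log_{8W}\varrho-C(d)$.
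\item By Parseval's identity and \eqref{eq:sob}, the partial sum of either expansion over $\|\alpha\|_2\le\varrho$ approximates $f\in H^s$ in $L_2$
with error at most $C_s^{1/2}\varrho^{-s}\|f\|_{H^s}$, for every $0\le s<3/2$. Its coefficients are simply inner products with $f$.
As in \cite[Theorem 4.6]{SV}, the sum is obtained by placing the networks of its terms side by side.
\item We have not optimized the constant $C$ in Theorem \ref{thm:main}. We also make no claim about the Barron classes or the spaces $L_q$, $q\ne2$,
for which ${\mathcal R}_d$ is studied in \cite{SUV,KLSV,BS}.
\end{enumerate}
\end{rem}

\end{document}
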